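\documentclass[a4paper,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Fragileness of Almost Every Exact I-ball/Oscillon\\ and Its Stable Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact I-ball/oscillon is a time-periodic Gaussian solution of a real scalar theory with a logarithmic potential.
Numerical studies of its low modes show instability bands separated by apparently stable windows, and it has been left open whether any amplitude is stable against all modes.
In this paper, we answer this question analytically.
We prove that no window survives: for almost every amplitude there are infinitely many growing modes, even among spherical perturbations.
Stable amplitudes nevertheless exist.
When the frequency satisfies $\omega^2=2j|\kappa|m^2$, where $\kappa$ is the coefficient of the logarithm and $j$ is any positive integer, no mode grows exponentially.
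We also prove from the full field equation that any growing mode drives the solution a finite distance away from the exact I-balls/oscillons, in a time logarithmic in the initial fluctuation.
\end{abstract}

\maketitle

\section{Introduction}

I-balls/oscillons are localized and long-lived oscillations of a real scalar field~\cite{Bogolyubsky,Gleiser,Kasuya}.
In a generic potential they slowly lose energy by radiation.
The logarithmic potential is special, because it admits a Gaussian solution which is strictly periodic~\cite{Marques,Bogolubsky,Maslov} and conserves the adiabatic invariant exactly~\cite{KTT}.
This ``exact'' I-ball/oscillon, also called a pulson, is used as the leading approximation to very long-lived oscillons in monodromy potentials~\cite{Olle}.

A perturbation of this solution separates into harmonic oscillator levels, each of which obeys a Hill equation.
Koutvitsky and Maslov computed the instability chart of this equation numerically and concluded that, strictly speaking, all amplitudes are unstable~\cite{KM05,KM06}.
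They later met the same equation for self-gravitating pulsons, and asked whether there is an amplitude at which every spherical mode is stable~\cite{KM11}.
They observed narrow stable windows, but had no proof that any of them survives the inclusion of all modes.
Ibe, Kawasaki, Nakano and Sonomoto computed the bands of the low modes and performed spherical lattice simulations~\cite{Ibe}.
They saw the solution break up at some amplitudes and persist at others.
Such computations cover finitely many modes and therefore cannot decide the question.

In this paper, we treat all modes at once and obtain three results.
First, there is no growing mode, spherical or not, at the frequencies $\omega^2=2j|\kappa|m^2$ with $j=1,2,\dots$.
This answers the question of Ref.~\cite{KM11} affirmatively, and shows that the conclusion of Ref.~\cite{KM06} has exceptions at the linear level.
Second, the stable amplitudes form a closed set of measure zero, so that there is no stable window.
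For almost every amplitude, we also find the asymptotic number of unstable levels.
Third, every linear instability is an instability of the nonlinear equation, which had been seen only in simulations.

The remaining sections are arranged as follows.
In section~\ref{sec:ball}, we recall the solution and derive bounds on its time dependence.
In section~\ref{sec:linear}, we locate the resonance bands and prove the first two results.
In section~\ref{sec:nonlinear}, we treat the nonlinear evolution.
Section~\ref{sec:conclusion} contains the conclusions, and the appendix contains the counting of resonances.

\section{Exact I-ball/oscillon}
\label{sec:ball}

\subsection{The solution and its frequency}

We take the potential of Ref.~\cite{Ibe},
\begin{equation}
V=\frac12m^2\phi^2+\frac12\kappa m^2\phi^2\log\frac{\phi^2}{m^2}\ ,\qquad \kappa<0\ .
\end{equation}
Measuring length and time in units of $(\sqrt{|\kappa|}\,m)^{-1}$, and the field in units of $m\,e^{(1/|\kappa|-1)/2}$, we obtain
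\begin{equation}
\ddot\phi-\nabla^2\phi=g(\phi)\ ,\qquad g(\phi)=\phi\log\phi^2\ .
\label{eq:eom}
\end{equation}
The exact I-ball/oscillon is
\begin{equation}
\phi_I=a(t)\psi(r)\ ,\qquad \psi=e^{(3-r^2)/2}\ ,\qquad \ddot a=a\log a^2\ ,
\end{equation}
with $0<a_{\max}<1$.
We denote its period by $T=2\pi/\Omega$ and define $p=1-\log a_{\max}^2>1$.
These are related to the physical frequency $\omega$ and to the parameter $\zeta$ of Ref.~\cite{Ibe} by
\begin{equation}
\Omega^2=\frac{\omega^2}{|\kappa|m^2}\ ,\qquad p=\frac{1-\zeta}{|\kappa|}\ .
\end{equation}

The function $f=a/a_{\max}$ satisfies $\dot f^2=p(1-f^2)+f^2\log f^2$.
Writing $f=\sin\theta$ with $\theta(0)=0$, we find
\begin{equation}
\dot\theta^2=p-G(\theta)\ ,\qquad G=-\tan^2\theta\,\log\sin^2\theta\ ,\qquad
\frac1\Omega=\big\langle(p-G)^{-1/2}\big\rangle\ ,
\label{eq:theta}
\end{equation}
where the brackets denote the average over $0<\theta<\pi/2$.
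On this interval $G$ increases from $0$ to $1$, and an integration by parts gives
\begin{equation}
d_0\equiv\langle G\rangle=2-\log4=0.6137\ldots\ .
\end{equation}
By Eq.~\eqref{eq:theta}, $\Omega$ is analytic in $p$ with a positive derivative, and it covers $(0,\infty)$.
Thus ``almost every'' has the same meaning for $\Omega$, $\zeta$ and $a_{\max}$.

Let $d=p-\Omega^2$ and $\epsilon=1/\Omega^2$.
We will need the bound
\begin{equation}
d_0\le d<\frac34\qquad\text{for }\Omega^2\ge2\ .
\label{eq:d}
\end{equation}
The first inequality is Jensen's inequality applied to Eq.~\eqref{eq:theta}.
For the second, we bound the convex function $(p-G)^{-1/2}$ by its chord on $0\le G\le1$.
If $d\ge3/4$, this gives
\begin{equation}
1\le(1-d_0)(1+3\epsilon/4)^{-1/2}+d_0(1-\epsilon/4)^{-1/2}\ .
\end{equation}
The right-hand side is convex in $\epsilon$, equals $1$ at $\epsilon=0$, and is less than $0.99$ at $\epsilon=1/2$.
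Hence the inequality is impossible for $0<\epsilon\le1/2$.

\subsection{The effective mass}

The time dependence of the effective mass is given by $W=\log a^2<0$.
As a function of $\tau=\Omega t$, it is even and has period $\pi$.
We separate its singularity as
\begin{equation}
W=-\Omega^2-1+U_0+\rho\ ,\qquad \rho=d_0-d+h\ ,\qquad h=\log\frac{f^2}{\sin^2\tau}\ ,
\label{eq:W}
\end{equation}
where
\begin{equation}
U_0=\log(4\sin^2\tau)=-2\sum_{k\ge1}\frac{\cos2k\tau}{k}\ .
\label{eq:U0}
\end{equation}

The remainder $\rho$ is small.
Since $G$ increases, $\theta(\tau)$ is concave on $[0,\pi/2]$, with $\theta(\pi/2)=\pi/2$ and initial slope $\sqrt p/\Omega$.
Therefore $\tau\le\theta\le\sqrt p\,\tau/\Omega$.
Together with $\sin\theta/\sin\tau\le\theta/\tau$, this gives $0\le h\le\log(1+\epsilon d)$.
By Eq.~\eqref{eq:d}, $\rho$ lies between $d_0-3/4$ and $\log(1+d_0/2)$, that is,
\begin{equation}
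-0.14<\rho<0.27\qquad\text{for }\Omega^2\ge2\ .
\label{eq:rho}
\end{equation}

The remainder is also smoother than $U_0$, for every $\Omega$.
With primes denoting $d/d\tau$, we have $(f'\sin\tau-f\cos\tau)'=(1+\epsilon W)f\sin\tau$.
Near $\tau=0$ it follows that
\begin{equation}
h'=O(\tau|\log\tau|)\ ,\qquad h''=2(1+\epsilon W)-h'\,(f'/f+\cot\tau)=O(|\log\tau|)\ ,
\end{equation}
and similarly near $\tau=\pi$.
Two integrations by parts show that the Fourier coefficients of $h$ are $O(k^{-2})$.

Let $U=W-\overline W$, where the bar denotes the time average, and let $\hat U(s)=\int_0^\pi Ue^{2is\tau}d\tau$.
For large integer $k$ and large real $s$, we then have
\begin{equation}
\hat U(k)=-\frac\pi k+O(k^{-2})\ ,\qquad
\sup_{0\le\tau_1<\tau_2\le\pi}\left|\int_{\tau_1}^{\tau_2}Ue^{2is\tau}d\tau\right|=O\!\left(\frac{\log s}{s}\right).
\label{eq:Uhat}
\end{equation}
For the second estimate, we remove intervals of length $1/s$ at $0$ and $\pi$, and integrate by parts on the rest, where the size and the total variation of $U$ are $O(\log s)$.
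Here and below, the implied constants may depend on $\Omega$.

\section{Stability and Instability of the Exact I-ball/Oscillon}
\label{sec:linear}

\subsection{Resonance bands}

For $\phi=\phi_I+\xi$, the linearized equation is
\begin{equation}
\ddot\xi+(-\nabla^2+r^2-3)\xi-(2+W)\xi=0\ .
\end{equation}
The operator $-\nabla^2+r^2-3$ has the eigenvalues $2N$, where $N=2n_r+\ell$ in terms of the radial and angular quantum numbers.
Each even level contains one spherical mode, and the odd levels contain none.
The amplitude of any mode of level $N$ obeys~\cite{KM06,Ibe}
\begin{equation}
-\ddot q+Wq=\lambda q\ ,\qquad \lambda=2N-2\ .
\label{eq:hill}
\end{equation}
We write $\mu_N\ge0$ for its Floquet exponent and call the level unstable if $\mu_N>0$.

The levels $N=0$ and $N=1$ have the periodic solutions $\dot a$ and $a$, respectively, so that they grow at most linearly.
They describe a time shift, a change of amplitude, a translation and a boost.

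Let us compute the monodromy matrix for large $N$.
We set $s=(\lambda-\overline W)^{1/2}/\Omega$, so that $q''+(s^2-\epsilon U)q=0$.
The variable $Z=e^{is\tau}(q+iq'/s)$ satisfies
\begin{equation}
Z'=\frac{i\epsilon}{2s}\,U\left(Z+e^{2is\tau}Z^*\right).
\label{eq:Z}
\end{equation}
We iterate this equation over $0\le\tau\le\pi$.
Since $U$ is integrable, the terms of third and higher order sum to $O(s^{-3})$.
The first- and second-order terms without an oscillating factor vanish because $\overline U=0$.
In the other second-order terms, we first integrate over a variable which carries an oscillating factor, and Eq.~\eqref{eq:Uhat} bounds the result by $O(s^{-3}\log s)$.
Thus one period maps $z=q+iq'/s$ to $M_{11}z+M_{12}z^*$, where
\begin{equation}
M_{11}=e^{-i\pi s}+O\!\left(\frac{\log s}{s^3}\right),\qquad
|M_{12}|=\frac{\epsilon|\hat U(s)|}{2s}+O\!\left(\frac{\log s}{s^3}\right).
\label{eq:M}
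\end{equation}
The determinant $|M_{11}|^2-|M_{12}|^2$ equals one and the half trace is ${\rm Re}\,M_{11}$.
Hence the level is unstable exactly when $|M_{12}|>|{\rm Im}\,M_{11}|$, and in that case
\begin{equation}
\sinh^2(\pi\mu_N/\Omega)=|M_{12}|^2-({\rm Im}\,M_{11})^2\ .
\label{eq:sinh}
\end{equation}

Let $k$ be the integer nearest to $s$, and define the detuning
\begin{equation}
\Delta_{N,k}=2N-2-\overline W-k^2\Omega^2=\Omega^2(s^2-k^2)\ .
\end{equation}
Since $M_{12}=O(s^{-2}\log s)$, an instability requires $s-k=O(k^{-2}\log k)$.
In this range $\hat U(s)=-\pi/k+O(k^{-2}\log k)$, and therefore
\begin{equation}
|M_{12}|=\frac{\pi\epsilon}{2k^2}\left[1+O\!\left(\frac{\log k}{k}\right)\right],\qquad
|{\rm Im}\,M_{11}|=\frac{\pi\epsilon}{2k^2}\left[k|\Delta_{N,k}|+O\!\left(\frac{\log k}{k}\right)\right].
\end{equation}
We conclude that a high level is unstable if and only if
\begin{equation}
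k|\Delta_{N,k}|<1+O\!\left(\frac{\log k}{k}\right),
\label{eq:criterion}
\end{equation}
and that its exponent is then given by
\begin{equation}
\mu_N^2=\frac{1-k^2\Delta_{N,k}^2+O(k^{-1}\log k)}{4k^4\Omega^2}\ .
\label{eq:mu}
\end{equation}
In particular, $\mu_N=O(1/N)$.

\subsection{Stability}

By Eq.~\eqref{eq:W}, the $k$th band lies near $\lambda=(k^2-1)\Omega^2-1$.
If $\Omega^2$ is an even integer, all these points are odd integers, whereas the levels $\lambda=2N-2$ are even.
This observation leads to our first result.

\begin{result}
\label{res:stable}
Let $\omega^2=2j|\kappa|m^2$ with a positive integer $j$.
Then $\mu_N=0$ for every $N$.
Moreover, for any solution of the linearized equation without components in the levels $N=0,1$, the quantity $\int d^3x\,[\dot\xi^2+(\nabla\xi)^2+r^2\xi^2]$ never exceeds a fixed multiple of its initial value.
\end{result}

To prove this, we need bounds on all the bands, including the lowest ones.
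We use the standard theory of the Hill equation with an even integrable coefficient~\cite{Magnus,BES}.
The unstable values of $\lambda$ form a half line followed by bands labeled by $k=1,2,\dots$, and all solutions are bounded when $\lambda$ is outside their closures.
The two edges of the $k$th band are eigenvalues on $0<\tau<\pi/2$.
Their eigenfunctions have the same Dirichlet or Neumann conditions, and the same number of zeros, as $\sin k\tau$ and $\cos k\tau$.
The solutions $a$ and $\dot a$ show that the first band is $-2<\lambda<0$.
It remains to control $k\ge2$.

We first drop $\rho$ and consider $H=-d^2/d\tau^2+\epsilon U_0$ with $\epsilon\le1/2$.
For each of the four boundary conditions, let $\Lambda_n$ be the eigenvalue which reduces to $n^2$ at $\epsilon=0$; the index $n$ runs in steps of two.
These eigenvalues satisfy
\begin{equation}
\Lambda_n<n^2+0.7\ ,\qquad\text{and}\qquad \Lambda_n>n^2-1\quad(n\ge2)\ .
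\label{eq:rough}
\end{equation}
The upper bound follows from $U_0\le\log4$.

For the lower bound, we take the spectral parameter $b^2=n^2-1$ and use the Pr\"ufer angle, $\tan\varphi=bq/q'$.
It obeys $\varphi'=b-(\epsilon/b)U_0\sin^2\varphi$.
The negative part of $U_0$ has an integral of at most $\pi/3$, because $2\sin\tau\ge6\tau/\pi$ on $[0,\pi/6]$.
Over $[0,\pi/2]$, the angle therefore advances by at most $(\pi/2)[b+1/(3b)]<n\pi/2$.
By the oscillation theorem, $b^2<\Lambda_n$.

We now apply the Kato--Temple inequality~\cite{Kato}.
Let $e$ be a normalized trial function, $E=(e,He)$ and $S=\|(H-E)e\|^2$.
Suppose that $E_-<E<E_+$, that $S<(E-E_-)(E_+-E)$, and that $(E_-,E_+)$ contains at most one eigenvalue.
The inequality states that this interval then contains an eigenvalue $\Lambda$, with
\begin{equation}
E-\frac{S}{E_+-E}\le\Lambda\le E+\frac{S}{E-E_-}\ .
\end{equation}
We choose $E_-=(k-2)^2+0.7$ and $E_+=(k+2)^2-1$, so that by Eq.~\eqref{eq:rough} the only candidate is $\Lambda_k$.
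We take $e=\sqrt2\sin k\tau$ or $e=\sqrt2\cos k\tau$, with the average over $\tau$ as the inner product.
Eq.~\eqref{eq:U0} gives $E=k^2\pm\epsilon/k$, with the upper sign for the sine, and
\begin{equation}
S\le\epsilon^2\,\overline{U_0^2\,(1\mp\cos2k\tau)}\ ,\qquad \overline{U_0^2}=\frac{\pi^2}{3}\ .
\end{equation}
The Fourier coefficients of $U_0^2$ are nonnegative, because those of $U_0$ all have one sign.
Hence $S/\epsilon\le1.65$ for the sine and $S/\epsilon\le3.3$ for the cosine.
The condition on $S$ holds, since $E-E_-\ge3.05$ and $E_+-E\ge10.75$.

For $\nu_k=(\Lambda_k-k^2)/\epsilon$, we obtain
\begin{align}
-\frac1k-\frac{3.3}{4k+3}&\le\nu_k\le-\frac1k+\frac{3.3}{4k-4.95}&&\text{(cosine)}\ ,\\
\frac1k-\frac{1.65}{4k+2.75}&\le\nu_k\le\frac1k+\frac{1.65}{4k-4.7}&&\text{(sine)}\ .
\end{align}
For the sine with $k=2$, $\Lambda_2$ is the lowest eigenvalue, so the variational principle gives the better bound $\nu_2\le1/2$.
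Thus $-0.8\le\nu_k\le0.6$ in both cases and for all $k\ge2$.

By the min--max principle, restoring $\rho$ shifts each edge in $\lambda$ by an amount in the range of Eq.~\eqref{eq:rho}.
For $\Omega^2\ge2$ and $k\ge2$, the closed $k$th band is therefore contained in
\begin{equation}
-0.94<\lambda+1-(k^2-1)\Omega^2<0.87\ .
\label{eq:enclosure}
\end{equation}
For $\Omega^2=2j$ and $\lambda=2N-2$, the middle expression is an odd integer.
Hence no level $N\ge2$ touches a band, and all its solutions are bounded.

Finally, we show that the bound is uniform in $N$.
The detuning $\Delta_{N,k}$ is an odd integer minus $\overline\rho$, so that $|\Delta_{N,k}|>0.73$.
Eq.~\eqref{eq:M} then gives $|{\rm Im}\,M_{11}|\ge c/s$ with a constant $c>0$ for large $N$, while $M_{12}=O(s^{-2}\log s)$.
With $\cos\gamma={\rm Re}\,M_{11}$, the powers of the monodromy matrix are
\begin{equation}
M^n=\cos n\gamma+\frac{\sin n\gamma}{\sin\gamma}\,(M-\cos\gamma)\ ,\qquad
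\frac{\|M-\cos\gamma\|^2}{\sin^2\gamma}\le\frac{|{\rm Im}\,M_{11}|+|M_{12}|}{|{\rm Im}\,M_{11}|-|M_{12}|}\ .
\end{equation}
The last ratio tends to one as $N\to\infty$.
The evolution within one period is uniformly bounded by Eq.~\eqref{eq:Z}.
Since $N|z|^2$ is comparable to $\dot q^2+(2N+3)q^2$, summing over the modes completes the proof of Result~\ref{res:stable}.

Those solutions with $j<1/(2|\kappa|)$ have $\omega<m$.
For the value $\kappa=-0.3$ simulated in Ref.~\cite{Ibe}, Eq.~\eqref{eq:d} places the solution $j=1$ in the range $0.175<\zeta<0.216$.
The run at $\zeta=0.2$ in that reference indeed showed no decay.

\subsection{Fragileness}

The $k$th band has a width close to $2/k$, and the levels have spacing $2$.
For a typical amplitude, one therefore expects the band to contain a level with probability $1/k$.
The sum of these probabilities diverges, which is a consequence of the logarithmic singularity of the effective mass.
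The following result makes this expectation precise.

\begin{result}
\label{res:fragile}
For almost every amplitude,
\begin{align}
\#\{N\le N_{\max}:\mu_N>0\}&=\left(\tfrac12+o(1)\right)\log N_{\max}\ ,\\
\#\{N\le N_{\max}:\mu_N>0,\ N\ \text{even}\}&=\left(\tfrac14+o(1)\right)\log N_{\max}\ .
\end{align}
The amplitudes which have a growing spherical mode form an open and dense set of full measure.
\end{result}

In Appendix~\ref{sec:count}, we prove the following statement.
Let $\Phi\ge0$ be smooth with compact support, and let $\iota$ be $0$ or $1$.
Then, for almost every $\Omega$,
\begin{equation}
\sum_{k\le K}\ \sum_{N\equiv\iota\ ({\rm mod}\ 2)}\Phi(k\Delta_{N,k})
=\left(\frac14\int\Phi(y)\,dy+o(1)\right)\log K\qquad(K\to\infty)\ .
\label{eq:count}
\end{equation}
We apply it to two countable families of functions which approximate the indicator function of $[-1,1]$.
Those in the first family are at most one and have support inside $(-1,1)$.
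Those in the second are at least one in a neighborhood of $[-1,1]$.
For large $k$, each contributing pair has $N=k^2\Omega^2/2+O(1)$, so that different pairs belong to different levels.

By Eq.~\eqref{eq:criterion}, the number of unstable levels of each parity with $k\le K$ is thus $(\frac12+o(1))\log K$.
Setting $K=\sqrt{2N_{\max}}/\Omega+O(1)$ gives the two counts.
The condition $|{\rm Re}\,M_{11}|>1$ is open in $p$, because $W(\tau)$ depends continuously on $p$ in $L^1$.
A set of full measure is dense, and Result~\ref{res:fragile} follows.

The windows in the numerical charts therefore close when more levels are included.
This does not conflict with the stable runs of Ref.~\cite{Ibe}.
The high modes grow only at the rate of Eq.~\eqref{eq:mu}, and those runs used a finite grid, a finite time and a regulated logarithm.

As a rough check at small $k$, where the following approximations are not controlled, we may place the band centers at $(k^2-1)\Omega^2=2N-1$ and use $p\simeq\Omega^2+d_0$.
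For $\kappa=-0.3$, the pairs $(k,N)=(2,4)$ and $(3,6)$ give $\zeta\simeq0.12$ and $0.40$.
These agree with the bands for $n_r=2$ and $n_r=3$ in Ref.~\cite{Ibe}.
The pair $(2,3)$ gives $\zeta\simeq0.32$, which suggests that the spherically stable run at $\zeta=0.3$ has a non-spherical instability.

\section{Nonlinear Evolution}
\label{sec:nonlinear}

\subsection{Setup}

The linear approximation requires $|\xi|\ll|\phi_I|$.
This fails in the Gaussian tail, and it fails everywhere whenever $a(t)$ passes through zero.
A separate argument is therefore needed for the full equation.
We follow the bootstrap strategy of Guo and Strauss~\cite{GS}, with an energy adapted to the logarithm.

We perturb the solution at an arbitrary time, now called $t=0$, by $(\xi,\dot\xi)=\delta\,(\xi_0,\xi_1)$.
Here $\xi_0$ and $\xi_1$ are fixed smooth functions of compact support, and $\delta>0$ is small.

The Cauchy problem for Eq.~\eqref{eq:eom} was studied in Ref.~\cite{CH}, and for these data it is elementary.
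The retarded Green function turns the equation into a Volterra equation in the supremum norm on each backward light cone.
The function $g$ has modulus of continuity $O(y|\log y|)$ on bounded sets and grows like $|\phi|\log|\phi|$.
Osgood's criterion thus gives a unique global continuous solution.
By uniqueness in light cones, $\xi$ has compact support at each time, and it remains spherical if it is spherical initially.
Its source $g(\phi_I+\xi)-g(\phi_I)$ is continuous, so $(\xi,\dot\xi)$ is continuous in $H^1\times L^2$ and obeys the usual energy identity.

With $\|\cdot\|$ denoting the $L^2$ norm, we define
\begin{equation}
F=\|\dot\xi\|^2+\|\nabla\xi\|^2+\|\xi\|^2+2\int d^3x\int_0^{\xi}y\,w(r,y)\,dy\ ,\qquad
w(r,y)=\log\left(1+\frac1{\psi^2+y^2}\right).
\end{equation}
The last term of $F$ is at least $\int d^3x\,\xi^2w(r,\xi)\ge0$, and $F(0)\le C\delta^2$.
Let $P_n$ be the projection on the levels $N\le n$.
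We need three estimates, whose constants are independent of $\delta$.

\emph{Growth of the energy.}
For real $u$ and $\xi$,
\begin{equation}
|g(u+\xi)-g(u)-\xi\log(u^2+\xi^2)|\le C|\xi|\ .
\end{equation}
Indeed, the left-hand side is homogeneous of degree one.
On the circle $u^2+\xi^2=1$ it is bounded, and it is $O(|\xi|)$ near $\xi=0$.

For $u=a\psi$, the quantity $\log(u^2+\xi^2)$ differs from $\log(\psi^2+\xi^2)$ by at most $|W|$, since $a^2<1$.
Also, $\log(\psi^2+\xi^2)+w(r,\xi)=\log(1+\psi^2+\xi^2)$ lies between $0$ and $C+|\xi|$.
Hence
\begin{equation}
|\ddot\xi-\nabla^2\xi+\xi+\xi\,w(r,\xi)|\le C(1+|W|)|\xi|+\xi^2\ .
\end{equation}
We multiply by $|\dot\xi|$, integrate, and use the Sobolev inequality $\|\xi^2\|\le CF$, to obtain
\begin{equation}
\sqrt{F(t)}\le C\delta+C\int_0^t\big[(1+|W|)\|\xi\|+F\big]\,dt'\ .
\label{eq:energy}
\end{equation}

\emph{Control of the high levels.}
For every $\varepsilon>0$, there are $n$ and $\eta_0>0$ such that
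\begin{equation}
\|\xi\|\le\|P_n\xi\|+\varepsilon\sqrt F\qquad\text{whenever }\sqrt F\le\eta_0\ .
\label{eq:high}
\end{equation}
To see this, we take a large radius $R$ and put $b=\psi(R)$.
Splitting the region $r\ge R$ according to whether $|\xi|\le b$ or $|\xi|>b$, we find
\begin{equation}
\int_{r\ge R}d^3x\,\xi^2\le\frac{F}{\log[1+1/(2b^2)]}+\frac{CF^2}{b^2}\ .
\end{equation}
This is at most $\varepsilon^2F/4$ if we first choose $R$ large and then $\eta_0$ small.
Let $\chi$ be a smooth cutoff of compact support, equal to one for $r\le R$.
By the Rellich theorem, $\chi\xi/\sqrt F$ lies in a fixed compact subset of $L^2$.
On this subset $P_n$ converges uniformly to the identity, which proves Eq.~\eqref{eq:high}.

\emph{Source of the low levels.}
We have $|(1+y)\log(1+y)^2-2y|\le C|y|^{3/2}$ for all real $y$.
Taking $y=\xi/\phi_I$, the remainder $Q=g(\phi_I+\xi)-g(\phi_I)-g'(\phi_I)\xi$ satisfies $|Q|\le C|a\psi|^{-1/2}|\xi|^{3/2}$.
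Each eigenfunction $e$ is a polynomial times $\psi$, so that $e\psi^{-1/2}$ belongs to $L^4$.
H\"older's inequality then gives
\begin{equation}
\|P_nQ\|\le C_n|a|^{-1/2}\|\xi\|^{3/2}\ .
\label{eq:low}
\end{equation}
Both $|W|$ and $|a|^{-1/2}$ are integrable over a period, because the zeros of $a$ are simple.

\subsection{Result}

Let $\mu=\sup_N\mu_N$, where only even $N$ are included if the data are spherical.
The supremum is attained, because $\mu_N\to0$.
Let $\delta\,\xi_L$ be the solution of the linearized equation with the same data.

\begin{result}
\label{res:nonlinear}
(i) For any $\sigma>0$ with $\sigma\ge\mu$, there are $C,\eta>0$ such that $\sqrt{F(t)}\le C\delta e^{\sigma t}$ as long as $\delta e^{\sigma t}\le\eta$.

(ii) Suppose that $\mu>0$ and that $\xi_L$ contains a Floquet solution growing at the rate $\mu$, which holds for all data outside a proper linear subspace.
Then there is $c>0$ such that, for all small $\delta$,
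\begin{equation}
\inf_{b\in\mathbb R,\ {\bf y}\in\mathbb R^3}\big\|\phi(t_\delta,{\bf x})-b\,\psi(|{\bf x}-{\bf y}|)\big\|\ge c
\qquad\text{at a time}\qquad t_\delta=\frac1\mu\log\frac1\delta+O(1)\ .
\end{equation}
\end{result}

The infimum includes every exact I-ball/oscillon at rest, whatever its amplitude, phase and center.

To prove (i), we define $A(t)=\sup_{0\le t'\le t}e^{-\sigma t'}\sqrt{F(t')}$.
On the finitely many levels $N\le n$, the linear propagator is bounded by $C_ne^{\sigma(t-t')}$.
Duhamel's formula and Eq.~\eqref{eq:low} give
\begin{equation}
\|P_n(\xi-\delta\,\xi_L)(t)\|\le C_n\big(A(t)e^{\sigma t}\big)^{3/2}\ .
\label{eq:duhamel}
\end{equation}
Here we used that $\int_0^tB(t')e^{\sigma't'}dt'\le Ce^{\sigma't}$ for any $\sigma'>0$ and any periodic integrable $B\ge0$.
We insert Eqs.~\eqref{eq:high} and \eqref{eq:duhamel} into Eq.~\eqref{eq:energy}.
As long as $Ae^{\sigma t}\le\min(\eta_0,1)$, this yields
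\begin{equation}
A\le C_1\varepsilon A+C_2\delta+C_2A\,(Ae^{\sigma t})^{1/2}\ ,
\end{equation}
where $C_1$ does not depend on $\varepsilon$.
We fix $\varepsilon=1/(2C_1)$ and put $\eta_1=\min(\eta_0,1,(4C_2)^{-2})$.
Then $Ae^{\sigma t}\le\eta_1$ implies $A\le4C_2\delta$.
By continuity, this bound persists as long as $4C_2\delta e^{\sigma t}<\eta_1$, which proves (i).

To prove (ii), we take $\sigma=\mu$.
By assumption, there is a normalized eigenfunction $e$ of a level $N\ge2$ such that
\begin{equation}
(e,\xi_L)=e^{\mu t}q_+(t)+e^{-\mu t}q_-(t)\ ,
\end{equation}
where $q_\pm$ have period $T$ and $q_+$ does not vanish identically.
We fix $t_0$ with $a(t_0)q_+(t_0)\ne0$.
For a small number $\eta_2>0$, we choose $t_\delta\in t_0+T\mathbb Z$ so that $\eta_2\le\delta e^{\mu t_\delta}<\eta_2e^{\mu T}$.
Part (i) and Eq.~\eqref{eq:duhamel}, which holds for any $n$, give
\begin{equation}
\|\xi(t_\delta)\|\le C\eta_2\ ,\qquad |(e,\xi(t_\delta))|\ge c_1\eta_2\ ,\qquad c_1=|q_+(t_0)|/2\ ,
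\end{equation}
provided that first $\eta_2$ and then $\delta$ are taken small.

Write $\psi_{\bf y}=\psi(|{\bf x}-{\bf y}|)$, and suppose that $\|\phi(t_\delta)-b\psi_{\bf y}\|\le\eta_2$.
Then $\|a(t_0)\psi-b\psi_{\bf y}\|=O(\eta_2)$.
Since $(\psi,\psi_{\bf y})=e^{-{\bf y}^2/4}\|\psi\|^2$, this forces $b=O(1)$ and ${\bf y}=O(\eta_2)$.
The function $e$ is orthogonal to $\psi$ and $\nabla\psi$, so $(e,b\psi_{\bf y})=O(\eta_2^2)$.
Projecting on $e$, we obtain $\|\phi(t_\delta)-b\psi_{\bf y}\|\ge c_1\eta_2-O(\eta_2^2)$.
For small fixed $\eta_2$, this proves (ii) with $c=\eta_2\min(1,c_1/2)$.

Part (i) shows that the time $t_\delta$ is sharp up to an additive constant.
At the frequencies of Result~\ref{res:stable}, part (i) holds for every $\sigma>0$.
There, the time needed for $\xi$ to reach any fixed size, divided by $\log(1/\delta)$, tends to infinity as $\delta\to0$.

\section{Conclusions}
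\label{sec:conclusion}

In this paper, we have analyzed the exact I-ball/oscillon against perturbations of all levels.
Because the effective mass has a logarithmic singularity, the widths of the resonance bands decrease only as $1/k$.
As a consequence, almost every amplitude has infinitely many growing modes, and arbitrarily small spherical fluctuations lead to a finite deformation under the full field equation.
The frequencies $\omega^2=2j|\kappa|m^2$ are exceptions, at which all the bands fall between the levels.
The set of linearly stable amplitudes is thus infinite, but it has measure zero and contains no interval.

We have not determined whether this set contains other points, or whether its members are nonlinearly stable for all time.
Our argument also does not describe the final state after the instability, which has been studied numerically in Refs.~\cite{KM05,Ibe}.
Finally, Result~\ref{res:fragile} relies on the unregulated logarithm, and we do not claim it for potentials which are smooth at the origin.

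\appendix

\section{Counting of Resonances}
\label{sec:count}

In this appendix, we prove Eq.~\eqref{eq:count} by the variance method of metric number theory~\cite{Harman}.
The sorting by greatest common divisors used below is in the spirit of the spacing lemma of Fouvry and Iwaniec~\cite{FI}.
We write $X\ll Y$ for $|X|\le CY$.

We put $\alpha=\Omega^2/4$ and $\beta(\alpha)=(\overline W+2-2\iota)/4$.
For $N=2n+\iota$, the detuning is $\Delta_{N,k}=4(n-k^2\alpha-\beta)$.
By Eq.~\eqref{eq:theta},
\begin{equation}
\overline W=1-p+\Omega\,\big\langle(p-G)^{-1/2}\log\sin^2\theta\big\rangle\ ,
\end{equation}
so $\beta$ is analytic.
The average remains finite as $p\to1$, and hence $\overline W+\Omega^2\to0$ as $\Omega\to0$.
For $\Omega^2\ge2$, on the other hand, Eq.~\eqref{eq:rho} gives $-1.14<\overline W+\Omega^2<-0.73$.
A linear function of $\alpha$ cannot behave in this way, so $\beta''$ has only isolated zeros.

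It is therefore enough to work with a smooth weight $\chi(\alpha)\ge0$ supported in a compact interval on which $\beta''\ne0$.
Let $B\ge1$ be a bound for $|\beta'|$ on this interval.
We discard the finitely many $k$ with $k^2<4B$.
We also let $n$ run over all integers, which affects only finitely many $k$.

Poisson summation gives
\begin{equation}
X_k\equiv\sum_n\Phi(k\Delta_{N,k})=\frac{\hat\Phi(0)}{4k}+Y_k\ ,\qquad
Y_k=\frac1{4k}\sum_{u\ne0}\hat\Phi\!\left(\frac u{4k}\right)e^{-2\pi iu(k^2\alpha+\beta)}\ ,
\end{equation}
where $\hat\Phi(x)=\int\Phi(y)e^{-2\pi ixy}dy$.
We will show that
\begin{equation}
\int\chi\,\Big(\sum_{k\le K}Y_k\Big)^2d\alpha\ll\log K\ .
\label{eq:variance}
\end{equation}
This implies Eq.~\eqref{eq:count}.
Indeed, for $K_l=e^{l^2}$, the weighted mean squares of $l^{-2}\sum_{k\le K_l}Y_k$ are summable in $l$.
These quantities thus tend to zero for almost every $\alpha$ with $\chi(\alpha)>0$.
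Since $X_k\ge0$ and $\log K_{l+1}/\log K_l\to1$, the result extends to all $K$.

\emph{Diagonal terms.}
The derivative of $k^2\alpha+\beta$ is comparable to $k^2$.
Hence the bounded function $X_k$ is supported on a set of measure $O(1/k)$, and $\int\chi Y_k^2\,d\alpha\ll1/k$.
These terms sum to $O(\log K)$.

It remains to show that the off-diagonal terms have a finite sum.
For $j<k$,
\begin{equation}
\int\chi Y_jY_k\,d\alpha\ll\frac1{jk}\sum_{u,v\ne0}\left|\hat\Phi\!\left(\frac u{4j}\right)\right||I|\ ,\qquad
I=\int\chi\,e^{2\pi i[D\alpha+(u-v)\beta]}d\alpha\ ,
\end{equation}
where $D=uj^2-vk^2$.

\emph{Terms with $|D|>2B|u-v|$.}
The phase is not stationary, and three integrations by parts give $I\ll|D|^{-3}$.
We fix $j$, $D$ and $u-v$, and use
\begin{equation}
v(k-j)(k+j)=(u-v)j^2-D\ .
\end{equation}
The left-hand side is nonzero, and the right-hand side is $O(|D|j^2)$.
By the divisor bound, there are $O((|D|j^2)^{1/4})$ choices of $(k,v)$.
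There are $O(|D|)$ values of $u-v$, so the total contribution is
\begin{equation}
\ll\sum_j\sum_{D\ne0}j^{-2}|D|^{-2}(|D|j^2)^{1/4}<\infty\ .
\end{equation}

\emph{Terms with $|D|\le2B|u-v|$.}
Here $u(j^2+\gamma)=v(k^2+\gamma)$ for some $|\gamma|\le2B$.
Thus $u$ and $v$ have the same sign and $|u|>|v|$, and by symmetry we may take $u>v\ge1$.
Van der Corput's lemma bounds an oscillatory integral by the inverse square root of the minimal second derivative of its phase~\cite{Stein}, and gives $I\ll(u-v)^{-1/2}$.
With $\vartheta=\sqrt{u/v}>1$, the inequality $|D|\le2Bu$ implies
\begin{equation}
\left|\frac vu-\frac{j^2}{k^2}\right|\le\frac{2B}{j^2}\ ,\qquad
\left|\frac kj-\vartheta\right|\le\frac{2B\vartheta}{j^2}\le\frac\vartheta2\ .
\label{eq:spacing}
\end{equation}

We restrict $j$ to $J\le j<2J$, with $J$ a power of two, and put $L=J^{11/10}$.
For given $j$ and $u$, there are $O(ju^{3/2})$ pairs $(k,v)$.
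Since $\hat\Phi$ decreases faster than any power, the terms with $u>L$ contribute $O(1/J)$.

For $u\le L$, we have $k\ll J^2$.
Let $\Sigma(g_1,g_2)$ be the sum of $(jk)^{-1}(u-v)^{-1/2}$ over these terms with $\gcd(j,k)=g_1$ and $\gcd(u,v)=g_2$.
We bound it in two ways.

First, we fix $(u,v)$.
Different pairs $(j,k)$ with the same $g_1$ give different fractions $k/j$, which are at least $(2J)^{-2}$ apart.
By Eq.~\eqref{eq:spacing}, there are $O(\vartheta)$ of them, each with $1/(jk)\ll1/(\vartheta J^2)$.
Summing $(u-v)^{-1/2}$ over the multiples of $g_2$ up to $L$, we obtain
\begin{equation}
\Sigma(g_1,g_2)\ll L^{3/2}J^{-2}g_2^{-2}\ .
\end{equation}

Second, we fix $(j,k)$.
The fractions $v/u$ are at least $L^{-2}$ apart, so there are $O(L^2/J^2)$ of them, each with $u-v\ge g_2$.
Summing $1/(jk)$ over the multiples of $g_1$, we obtain
\begin{equation}
\Sigma(g_1,g_2)\ll L^2J^{-2}g_1^{-2}g_2^{-1/2}\log J\ .
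\end{equation}

The geometric mean of the two bounds gives
\begin{equation}
\sum_{g_1<2J}\sum_{g_2}\Sigma(g_1,g_2)\ll L^{7/4}J^{-2}(\log J)^{1/2}\sum_{g_1<2J}\frac1{g_1}\sum_{g_2}\frac1{g_2^{5/4}}
\ll J^{-3/40}(\log J)^{3/2}\ .
\end{equation}
This is summable over the powers of two, which proves Eq.~\eqref{eq:variance}.

\end{document}
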